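# Short proofs of the treewidth bounds for minimum average-strong equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Farina and Ozdaglar introduced the minimum average-strong equilibrium (MASE). They showed that it can be approximated in time $A^w$ times a polynomial, where $A$ bounds the number of actions and $w$ is the treewidth of the utility dependency graph, and that the base $A$ is optimal under standard hypotheses. We give short, self-contained proofs of both bounds. The algorithm is a deterministic greedy rule, analysed by one potential inequality and implemented by one induction on a tree. The lower bound is a direct reduction from SAT. Both proofs give somewhat stronger statements than the originals.

## 1. The problem and the known results

A game has $N$ players. Player $i$ has an action set $\mathcal A_i$ of size at most $A$, where $A\ge2$, and a utility $U_i:\mathcal A\to[0,1]$. Here $\mathcal A_S=\prod_{i\in S}\mathcal A_i$ and $\mathcal A=\mathcal A_{[N]}$. Utilities can be evaluated in polynomial time. We are also given a list $\mathcal S$ of nonempty coalitions.

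A *deviation* is a pair $d=(S,b)$ with $S\in\mathcal S$ and $b\in\mathcal A_S$. Let $D$ be the set of deviations. The *gain* of $d$ at a joint action $a$ is

$$
g(a,d)=V_S(b,a_{-S})-V_S(a)\in[-1,1],
\qquad\text{where}\qquad
V_S=\frac1{|S|}\sum_{i\in S}U_i .
$$

For a distribution $\pi$ on $\mathcal A$, put

$$
\operatorname{expl}(\pi)=\max_{d\in D}\ \mathbb E_{a\sim\pi}\,g(a,d),
\qquad
v=\min_\pi\operatorname{expl}(\pi).
$$

The distribution $\pi$ is an *$\varepsilon$-MASE* if $\operatorname{expl}(\pi)\le v+\varepsilon$. A *MASE* is a $0$-MASE.

Let $\mathcal N(i)$ be the set of players whose actions can affect $U_i$. The *utility dependency graph* $G$ joins two players if they lie in a common $\mathcal N(i)$. A *tree decomposition* of $G$ is a tree whose nodes are sets of players, called *bags*. Every vertex and every edge must lie in a bag, and the bags containing any one player must form a subtree.

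We are given a decomposition with $K$ bags and *width* $w$, meaning that the largest bag has $w+1$ members. The least possible width is the treewidth $\operatorname{tw}(G)$. Every clique of $G$, and hence every $\mathcal N(i)$, lies in a bag [10, Chapter 12]. This textbook fact is the only result our proofs import.

As in [1, 2], SETH denotes the following consequence of the conjecture of Impagliazzo and Paturi [9]. For no $\gamma<2$ can satisfiability of CNF formulas with $n$ variables and $m$ clauses be decided in deterministic time $\gamma^n(n+m)^{O(1)}$.

The main result of Liu, Farina and Ozdaglar [1] is the following pair of matching bounds, stated there with $w=\operatorname{tw}(G)$. We know of no other proof of either bound.

**Upper bound [1].** A randomized algorithm with $T$ rounds and parameter $\eta>0$ runs in time $O(T|\mathcal S|KA^{w+1})$. With probability at least $1-\delta$, it outputs an $\varepsilon$-MASE for

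$$
\varepsilon=4K\,\frac{1+(w+1)\ln A}{\eta T}+4\eta K+2\sqrt{\frac{2\ln(2/\delta)}T}. \tag{1}
$$

**Lower bound [1].** Under SETH, a MASE cannot be computed in time $(A-\zeta)^wN^{O(1)}$ for any $\zeta>0$. If also $\mathsf{BPP}=\mathsf P$, the same holds for a $1/(9N^2)$-MASE.

## 2. What is new

Put $\Lambda=\ln(1+|D|)$. Each player is either outside a deviation or takes one of at most $A$ actions in it, so $\Lambda\le N\ln(A+1)$.

**Theorem 1.** *For every $T\ge1$, a deterministic algorithm outputs joint actions $a^1,\dots,a^T$ whose empirical distribution $\bar\pi$ satisfies*

$$
\operatorname{expl}(\bar\pi)\le v+2\sqrt{\Lambda/T}.
$$

*It first tabulates the utilities, with $O(|\mathcal S|NA^{w+1})$ evaluations and additions. It then uses $O(T|\mathcal S|KA^{w+1})$ operations.*

An operation is a table access, a comparison, an arithmetic operation, $\exp$ or $\ln$. Section 5 treats bit complexity. The initial tabulation forms the same sums of utilities that the algorithm of [1] forms within its rounds.

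**Theorem 2.** *Assume SETH, and fix an integer $A\ge2$ and a real $c$ with $1\le c<A$. No deterministic algorithm running in time $c^wN^{O(1)}$ computes a $1/(6N)$-MASE, or estimates $v$ to within $1/(6N)$. This holds even if all coalitions are singletons, all utilities are tables of constant size, and $w=\operatorname{tw}(G)$.*

Here a distribution is output as a list of joint actions with their probabilities, as it is by our algorithm and that of [1]. Section 5 covers distributions given only by a sampler.

**Comparison of the statements.** By the AM–GM inequality, (1) is at least $8K\sqrt{(w+1)(\ln A)/T}$ for every $\eta$ and $\delta$. Since $N\le K(w+1)$, we have $\Lambda\le2K(w+1)\ln A$. So the error in Theorem 1 is smaller than (1) by a factor of at least $\sqrt{8K}$, and there is no failure probability.

Theorem 2 applies in particular to exact MASEs and to $1/(9N^2)$-MASEs. Taking $T=\lceil144N^2\Lambda\rceil$ in Theorem 1 gives a $1/(6N)$-MASE. Thus the two theorems match for the same problem in the same deterministic model.

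**Comparison of the proofs.** The upper bound in [1] runs two Follow-the-Perturbed-Leader learners against each other. Its proof takes three appendices. Besides dynamic programming, it uses:

- a high-probability reduction from adaptive to oblivious adversaries;
- a be-the-leader induction;
- a bag-by-bag stability estimate for exponential noise;
- two lemmas bounding the variation of the dynamic programming tables;
- a bound on the expected maximum of the noise.

We need none of these. The exponential weights of the deviations factor over the given tree decomposition, so they can be handled exactly.

The lower bound in [1] imports the theorem of Lokshtanov, Marx and Saurabh [2] on colouring graphs of bounded treewidth, and then reduces from colouring. Our proof starts from SAT and is about as long as that last reduction alone. The hard instances differ: those of [1] have coalitions of size three and utilities depending on two players, while ours have singleton coalitions and utilities depending on a constant number of players.

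**Credit.** The tools are classical, and our contribution is to show that they suffice.

- Best-responding to exponential weights is the method of Freund and Schapire [3]; see also Young [4].
- Running multiplicative weights implicitly through marginals appears in [5, 6, 11]. Gupta, Goemans and Jaillet [6] pair it with an optimization oracle for the opponent, as we do.
- Lemma 3 is the junction-tree algorithm [7], whose minimization half is also used in [1].
- Grouping Boolean variables to change the base of an exponential comes from [2], and was isolated by Lampis [8, Theorem 2].
- Our shared coin is a variant of the coordination device in the NP-hardness proof of [1].

## 3. Proof of Theorem 1

### The rule and its error

Fix $\eta\in(0,1]$. Having chosen $a^1,\dots,a^t$, where $t\ge0$, define

$$
W_t(d)=\exp\Big(\eta\sum_{\tau=1}^t g(a^\tau,d)\Big),\qquad
Z_t=\sum_{d\in D}W_t(d),\qquad
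F_t(a)=\sum_{d\in D}W_t(d)\,g(a,d).
$$

The algorithm takes $a^{t+1}$ to be a minimizer of $F_t$.

Let $\pi^*$ be a MASE. A minimum is at most an average, so

$$
F_t(a^{t+1})\le\mathbb E_{a\sim\pi^*}F_t(a)\le vZ_t .
$$

Since $e^x\le1+x+x^2$ for $|x|\le1$,

$$
Z_{t+1}\le Z_t+\eta F_t(a^{t+1})+\eta^2Z_t\le Z_t\,e^{\eta v+\eta^2}.
$$

As $Z_0=|D|\le e^\Lambda$, we obtain

$$
e^{\eta T\operatorname{expl}(\bar\pi)}=\max_dW_T(d)\le Z_T\le e^{\Lambda+T(\eta v+\eta^2)},
$$

that is,

$$
\operatorname{expl}(\bar\pi)\le v+\eta+\frac{\Lambda}{\eta T}. \tag{2}
$$

If $T\ge\Lambda$, the choice $\eta=\sqrt{\Lambda/T}$ gives the claimed error. If $T<\Lambda$, the claim holds for every distribution, because gains lie in $[-1,1]$.

It remains to minimize $F_t$ in $O(|\mathcal S|KA^{w+1})$ operations.

### Removing a leaf

**Lemma 3.** *Consider a tree of $K$ bags, possibly empty or repeated, each with at most $w+1$ players. Suppose the bags containing any one player form a subtree. Given tables $f_B:\mathcal A_B\to\mathbb R$, let $f(x)=\sum_Bf_B(x_B)$, where $x$ ranges over joint actions of the union of the bags. In $O(KA^{w+1})$ operations one can compute:*

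*(a) a minimizer of $f$;*

*(b) the marginals $M_B(y)=\sum_{x:\,x_B=y}e^{f(x)}$, for all bags $B$ and all $y\in\mathcal A_B$.*

*Proof.* We use induction on $K$. If $K=1$, enumerate. Otherwise let $B$ be a leaf with neighbour $C$, and put $I=B\cap C$ and $P=B\setminus C$. By the subtree property, the players in $P$ occur in no other bag. Define

$$
h(x_I)=\min_{x_P}f_B(x_I,x_P)\ \text{ for (a)},
\qquad
h(x_I)=\ln\sum_{x_P}e^{f_B(x_I,x_P)}\ \text{ for (b)}.
$$

Delete $B$, add $h$ to $f_C$, and solve the smaller instance. Its tables sum to $f'=f-f_B+h$.

In (a), $f'=\min_{x_P}f$. So a minimizer of $f'$ extends to a minimizer of $f$ by choosing the best $x_P$.

In (b), $e^{f'}=\sum_{x_P}e^f$. So the marginals of the remaining bags are unchanged. Since $f=f'+f_B-h$, the missing marginal is

$$
M_B(y)=e^{f_B(y)-h(y_I)}\sum_{z\in\mathcal A_C:\ z_I=y_I}M_C(z).
$$

One pass through $M_C$ computes the last sum for all $y_I$. In both cases the work outside the recursive call is $O(A^{w+1})$. ∎

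### Implementing a round

Assign each player $i$ to one bag containing $\mathcal N(i)$. The initial tabulation computes, for every coalition $S$ and bag $B$, the table

$$
V_{S,B}=\frac1{|S|}\sum_{i\in S\text{ assigned to }B}U_i
$$

on $\mathcal A_B$. Then

$$
g\big(a,(S,b)\big)=\sum_B\Big[V_{S,B}(b_{B\cap S},a_{B\setminus S})-V_{S,B}(a_B)\Big]. \tag{3}
$$

Fix $S$. By (3), the function $b\mapsto\ln W_t(S,b)$ is a sum of tables on the sets $B\cap S$, and these sets inherit the subtree property. We store these tables and update each in one pass per round. Lemma 3(b) gives

$$
M_{S,B}(y)=\sum_{b:\ b_{B\cap S}=y}W_t(S,b).
$$

Summing any one of these marginals gives $Z_{t,S}=\sum_bW_t(S,b)$. By (3) again,

$$
F_t(a)=\sum_B\sum_{S\in\mathcal S}\Big[\sum_{y\in\mathcal A_{B\cap S}}M_{S,B}(y)\,V_{S,B}(y,a_{B\setminus S})-Z_{t,S}\,V_{S,B}(a_B)\Big].
$$

The sum over $y$ depends on $a$ only through $a_{B\setminus S}$. Tabulating it therefore takes $|\mathcal A_{B\cap S}|\cdot|\mathcal A_{B\setminus S}|\le A^{w+1}$ multiplications and additions.

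So $F_t$ is a sum of bag tables, computed in $O(|\mathcal S|KA^{w+1})$ operations in total. Lemma 3(a) minimizes it. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

Choose an integer $q\ge1$ with $A^q\ge2c^q$, and let $r=\lfloor q\log_2A\rfloor$. Then $c^q<2^r\le A^q$, so $\gamma=c^{q/r}$ is less than $2$.

**The game.** Let $\varphi$ be a CNF formula with $n$ variables and $m\ge1$ clauses. Split the variables into $\lceil n/r\rceil$ groups of size at most $r$. Give each group $q$ *variable players* with action set $[A]$. Their joint action encodes a truth assignment of the group through a fixed surjection, which exists because $2^r\le A^q$.

Add a *coin player* $0$ and *clause players* $1,\dots,m$, all with action set $\{1,2\}$. Clause player $j$ has utility

$$
U_j(a)=\mathbf 1[\text{the encoded assignment satisfies clause }j]\cdot\mathbf 1[a_j=a_0].
$$

All other utilities are zero. The coalitions are $\{1\},\dots,\{m\}$.

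Let the $j$th bag consist of all variable players together with $0$ and $j$. Arranged in a path, these bags form a tree decomposition of width $w=q\lceil n/r\rceil+1$. Hence

$$
c^wN^{O(1)}\le\gamma^n(n+m)^{O(1)}.
$$

It suffices to show that either kind of output in Theorem 2 decides whether $\varphi$ is satisfiable.

**The analysis.** For any distribution $\pi$, let $s_j$ be the probability that clause $j$ is satisfied. Player $j$ earns at most $s_j$ under $\pi$. The payoffs of her two deviations sum to $s_j$, so one of them is at least $s_j/2$. Thus

$$
\operatorname{expl}(\pi)\ge-s_j/2\qquad\text{for every }j. \tag{4}
$$

Suppose $\varphi$ is satisfiable. Let the variable players encode a satisfying assignment, and let players $0,\dots,m$ all play the same uniformly random action. Each clause player earns $1$, and earns $1/2$ after either deviation. Together with (4), this gives $v=-1/2$.

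By (4), every $\varepsilon$-MASE $\pi$ then has $s_j\ge1-2\varepsilon$ for all $j$. Since $m<N$, the union bound gives

$$
\Pr_{a\sim\pi}[a\text{ encodes a satisfying assignment}]\ \ge\ 1-2m\varepsilon\ \ge\ \frac23
\qquad\text{for }\varepsilon\le\frac1{6N}. \tag{5}
$$

So $\varphi$ is satisfiable if and only if some joint action in the output list encodes a satisfying assignment. The list is no longer than the running time. Checking all its entries decides SAT in time $\gamma^n(n+m)^{O(1)}$, contradicting SETH.

If $\varphi$ is unsatisfiable, every $\pi$ has some $s_j\le1-1/m$, so (4) gives $v\ge-\frac12+\frac1{2m}$. An estimate of $v$ to within $1/(6N)$ therefore also decides satisfiability.

This proves the lower bound with singleton coalitions. Two modifications give the other restrictions in the theorem.

**Tables of constant size.** Replace each clause $\ell_1\vee\dots\vee\ell_k$ with $k>3$ by the usual chain

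$$
(\ell_1\vee y_1)\wedge(\neg y_1\vee\ell_2\vee y_2)\wedge\dots\wedge(\neg y_{k-1}\vee\ell_k),
$$

where the $y_i$ are new variables. This preserves satisfiability. Give each new variable its own two-action player with zero utility. Place that player only in the bags of the two consecutive clauses containing the variable. The width grows by at most $2$, and every utility depends on at most $3q+2$ players.

**An optimal decomposition.** Take a largest bag. For each pair of its members, add a one-action player who earns $1$ if both members play action $1$, and $0$ otherwise. Put each new player in a bag of her own and in no coalition. Exploitability is unchanged. The largest bag is now a clique, so $w=\operatorname{tw}(G)$.

After both modifications, $N$ is still polynomial in the size of $\varphi$ and exceeds the number of clauses. The analysis therefore applies unchanged. ∎

With $A=2$ and $q=r=1$, the same reduction reproves the theorem of [1] that computing a MASE to inverse-polynomial accuracy is NP-hard for singleton coalitions.

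## 5. Variants

**Weighted and maximum gains.** The paper [1] also treats these two objectives. The proof of Theorem 1 uses only that each listed coalition comes with a function $V_S$ that is a sum of bag tables, and that $|g|\le1$.

- For weights $\alpha_{S,i}$, not all zero, take $V_S=R^{-1}\sum_{i\in S}\alpha_{S,i}U_i$, where $R=\max_S\sum_{i\in S}|\alpha_{S,i}|$. Undoing the scaling multiplies the error by $R$. For weighted averages, $R=1$.
- For the maximum gain within a coalition, list $S$ once for each $i\in S$, with $U_i$ in place of $V_S$. This multiplies $|\mathcal S|$ and $|D|$ by at most $N$.

On singleton coalitions, the average, weighted-average and maximum objectives coincide. So Theorem 2 holds for all of them.

**Other output formats.** The reduction in [1] accesses the output distribution by sampling from it. Inequality (5) covers this case too.

- For an exact MASE and a satisfiable $\varphi$, every point of the support encodes a satisfying assignment. So SETH alone suffices for any format from which one support point can be extracted within the time bound.
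- If an approximate MASE is given by a polynomial-size sampling circuit, one sample distinguishes success probability at least $2/3$ from success probability $0$. This is a randomized polynomial-time test for a promise problem. The extra hypothesis of [1] is used there to make exactly such a test deterministic. Under the same hypothesis, Theorem 2 holds for this format.
- For bounded-error randomized algorithms, or samplers as slow as the algorithm itself, the same proof gives the lower bound under the randomized form of SETH.

**Bit complexity.** Real arithmetic is not needed in Theorem 1. Given $\varepsilon\in(0,1]$, put $L=\lceil4K/\varepsilon\rceil$ and $Q=\lceil4L/\varepsilon\rceil$. Round every entry of every $V_{S,B}$ down to a multiple of $1/L$. This keeps $V_S$ in $[0,1]$ and changes each gain by at most $\varepsilon/4$. Run the algorithm with

$$
\eta=L\ln(1+1/Q)\in[\varepsilon/16,\ \varepsilon/4]
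\qquad\text{and}\qquad
T=\big\lceil64\lceil\Lambda\rceil/\varepsilon^2\big\rceil .
$$

By (2), the error for the rounded problem is at most $\varepsilon/2$. So the output is an $\varepsilon$-MASE of the original game.

Carry out Lemma 3(b) on the exponentiated tables, multiplying them instead of adding. Each input entry is then $(1+1/Q)^j$ for an integer $j$ with $|j|\le TL$. Each intermediate entry and each marginal is a sum of at most $A^N$ products of at most $K$ input entries. All numbers that arise are therefore rationals of polynomial length. The bit complexity is $A^{w+1}$ times a polynomial in the input size and $1/\varepsilon$.

## References

1. M. Liu, G. Farina and A. Ozdaglar. Computing equilibrium beyond unilateral deviation. ICLR 2026; arXiv:2604.28186.
2. D. Lokshtanov, D. Marx and S. Saurabh. Known algorithms on graphs of bounded treewidth are probably optimal. SODA 2011; arXiv:1007.5450.
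3. Y. Freund and R. E. Schapire. Adaptive game playing using multiplicative weights. *Games and Economic Behavior* 29 (1999).
4. N. E. Young. Randomized rounding without solving the linear program. SODA 1995.
5. E. Takimoto and M. K. Warmuth. Path kernels and multiplicative updates. *Journal of Machine Learning Research* 4 (2003).
6. S. Gupta, M. Goemans and P. Jaillet. Solving combinatorial games using products, projections and lexicographically optimal bases. arXiv:1603.00522.
7. S. L. Lauritzen and D. J. Spiegelhalter. Local computations with probabilities on graphical structures and their application to expert systems. *Journal of the Royal Statistical Society B* 50 (1988).
8. M. Lampis. Finer tight bounds for coloring on clique-width. ICALP 2018; arXiv:1804.07975.
9. R. Impagliazzo and R. Paturi. On the complexity of $k$-SAT. *Journal of Computer and System Sciences* 62 (2001).
10. R. Diestel. *Graph Theory*. Graduate Texts in Mathematics 173, Springer.
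11. G. Farina, C.-W. Lee, H. Luo and C. Kroer. Kernelized multiplicative weights for 0/1-polyhedral games. ICML 2022; arXiv:2202.00237.
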